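# The Dirac equation and its angular momentum operator in coordinates without an axis of symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Dirac equation is separated in conical, ellipsoidal and paraboloidal coordinates, none of which has an ignorable variable. The wave function is a matrix whose columns are spinors. It is transformed on the left by the usual rotating frame, and on the right by the rotating frame of a flat metric with the same geodesics. The construction works in every dimension, and the separated solutions form orthonormal bases on the sphere and in the ellipsoidal case. For the angular momentum operator we obtain all the eigenfunctions from polynomials of Lamé type. The known solution in Jacobi polynomials is the axially symmetric limit. We also expand the new eigenfunctions in the standard spherical spinors.

Key-Words: Dirac equation, separation of variables, ellipsoidal coordinates, spherical spinors.

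## 1 Introduction

Exact solutions of the Dirac equation usually come from separation of variables, which succeeds much less often than it does for scalar waves. For energy $\mathcal E$, mass $M$ and electrostatic potential $V$, the equation is

$$-i\boldsymbol\sigma\cdot\nabla\psi_2=(\mathcal E-V-M)\psi_1,\qquad -i\boldsymbol\sigma\cdot\nabla\psi_1=(\mathcal E-V+M)\psi_2. \tag{1.1}$$

In a central field the angular dependence is governed by $K=\boldsymbol\sigma\cdot\mathbf L+1$. Brill and Wheeler [1] separated (1.1) in the frame that rotates with the spherical coordinates. Villalba [2] solved the angular equations in that frame by Jacobi polynomials and transformed the result into the spherical spinors. Camporesi and Higuchi [3] treated polar coordinates on spheres of any dimension.

Other coordinates have been studied with the algebraic method of Andrushkevich and Shishkin [4], with the symmetry operators of Kalnins, Miller and Williams [5], and with Chandrasekhar's ansatz [6]. Oota and Yasui [7] extended that ansatz to the Kerr–NUT–de Sitter metrics in all dimensions, and Cariglia, Krtouš and Kubizňák [8] identified the commuting operators behind it. These separations rely on ignorable coordinates. In two dimensions, an ignorable coordinate is in fact necessary in the schemes of [9, 10], where each component of a single spinor is a product. Without one, spinor solutions can be produced by differentiating separated scalar solutions, as in [11], but this does not separate the first-order system.

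Three of the eleven separable coordinate systems of Euclidean space have no ignorable coordinate: the conical, the ellipsoidal and the paraboloidal. We show that the Dirac equation separates in all three and in their $n$-dimensional analogues. As far as we know, this has not been done before. We treat several spinors at once as the columns of a matrix $\Psi$ and put

$$\Psi=S\,\Phi\,T^{-1}. \tag{1.2}$$

Here $S$ is the usual transformation to the rotating frame, and $T$ belongs to a second rotating frame. Each component of $\Phi$ is then a fixed weight times a product of functions of one variable. There is no conflict with [9, 10], because $T$ mixes the columns. In three dimensions two columns suffice, and any central potential is allowed in conical coordinates.

The weight and the interpolation step used below are those of [7], and our commuting operators are counterparts of those of [8]. The new step is the transformation $T$. It brings the ordinary Dirac operator in $n$ dimensions to the form that [7] obtains from a $2n$-dimensional space with $n$ Killing vectors.

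Variables are separated in Sec. 2, and completeness is proved in Sec. 3. Sec. 4 solves the angular equations and recovers those of [2] as a limit. Sec. 5 returns to the Cartesian frame.

## 2 Separation of variables

We first describe the coordinates and the two frames. Let $n\ge2$, and let $a_1>a_2>\cdots$ be constants, the last of which is zero. Put $b_i=\sqrt{a_i}$ and $A(t)=\prod_i(t-a_i)$. The coordinates $u_1>\dots>u_n$ of a point $y$ are defined by

$$G(t)=\frac{\prod_\mu(t-u_\mu)}{A(t)}=
\begin{cases}
\displaystyle\sum_{i=1}^{n+1}\frac{y_i^2}{t-a_i}, & \text{(S) sphero-conal, } y\in S^n,\\[2mm]
\displaystyle 1-\sum_{i=1}^{n}\frac{y_i^2}{t-a_i}, & \text{(E) ellipsoidal, } y\in\mathbb R^n,\\[2mm]
\displaystyle t-2y_n-\sum_{i=1}^{n-1}\frac{y_i^2}{t-a_i}, & \text{(P) paraboloidal, } y\in\mathbb R^n.
\end{cases} \tag{2.1}$$

The $u_\mu$ interlace the $a_i$. Hence the numbers $x_\mu=\sqrt{u_\mu}$ are positive, except for $x_n=i|u_n|^{1/2}$ in case (P).

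Let $\omega$ be the Cartesian coordinate whose constant $a_i$ is zero. The residue of $G$ at $t=0$ shows that $\omega$ is a constant multiple of $x_1\cdots x_n$. We work where $\omega>0$ and the $u_\mu$ are distinct; the formulas extend by analytic continuation.

The vector $v=\partial y/\partial u_\mu$ satisfies $(u_\mu-a_i)v_i=y_i/2$, and in case (P) also $v_n=1/2$. From $G(u_\mu)=0$ we get

$$y\cdot v=0\ \ \text{(S)},\qquad y\cdot v=\tfrac12\ \ \text{(E)},\qquad y\cdot v=\tfrac12(u_\mu-y_n)\ \ \text{(P)}. \tag{2.2}$$

In every case $|v|^2=|G'(u_\mu)|/4$. With $ds_\mu=\pm du_\mu/(2|A(u_\mu)|^{1/2})$, the metric is

$$\sum_\mu h_\mu^2\,ds_\mu^2,\qquad h_\mu^2=\prod_{\nu\ne\mu}|u_\mu-u_\nu|. \tag{2.3}$$

We write $\partial_\mu=\partial/\partial s_\mu$ and $\dot x_\mu=dx_\mu/ds_\mu$. The first frame is $E_\mu=h_\mu^{-1}\partial_\mu y$, with the signs of the $s_\mu$ chosen to make it positively oriented.

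For the second frame, define a linear map $N$ on tangent vectors and a projective map $y\mapsto\bar y$ by

$$\begin{aligned}
\text{(S)}\quad Nv&=(b_1v_1,\dots,b_nv_n), & \omega\bar y&=\Big(\frac{y_1}{b_1},\dots,\frac{y_n}{b_n}\Big),\\
\text{(E)}\quad Nv&=(b_1v_1,\dots,b_{n-1}v_{n-1},\,y\cdot v), & \omega\bar y&=\Big(\frac{y_1}{b_1},\dots,\frac{y_{n-1}}{b_{n-1}},\,-1\Big),\\
\text{(P)}\quad Nv&=\Big(b_1v_1,\dots,b_{n-2}v_{n-2},\frac{v_n+y\cdot v}{\sqrt2},\,i\frac{v_n-y\cdot v}{\sqrt2}\Big), & \omega\bar y&=\Big(\frac{y_1}{b_1},\dots,\frac{y_{n-2}}{b_{n-2}},\frac{y_n-1}{\sqrt2},\,-i\frac{y_n+1}{\sqrt2}\Big).
\end{aligned}$$

Scalar products of complex vectors are taken to be bilinear. Put $\Lambda=N^TN$. In case (S) this is the tangential part of $\operatorname{diag}(a_i)$. In case (E) it is $\operatorname{diag}(a_i)+yy^T$, and in case (P) it is $\operatorname{diag}(a_1,\dots,a_{n-1},0)+ye_n^T+e_ny^T$. Substituting $v=\partial y/\partial u_\mu$ and using (2.2), we find in all three cases

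$$\Lambda v=u_\mu v,\qquad \frac{\partial\bar y}{\partial u_\mu}=\frac{Nv}{\omega u_\mu}. \tag{2.4}$$

The vectors $F_\mu=NE_\mu/x_\mu$ are therefore orthonormal. They are positively oriented, since $\det N=x_1\cdots x_n$. Moreover

$$\partial_\mu\bar y=\bar h_\mu F_\mu,\qquad \bar h_\mu=\frac{h_\mu}{\omega x_\mu}.$$

Thus the $s_\mu$ are also orthogonal coordinates in the flat space of $\bar y$, with rotating frame $F_\mu$. The two metrics form one of Levi-Civita's geodesically equivalent pairs [12]. For $\mu\neq\nu$ their rotation coefficients are

$$\frac{\partial_\nu h_\mu}{h_\nu}=\frac{h_\mu}{h_\nu}\,\frac{x_\nu\dot x_\nu}{u_\nu-u_\mu},\qquad
\frac{\partial_\nu \bar h_\mu}{\bar h_\nu}=\frac{h_\mu}{h_\nu}\,\frac{x_\mu\dot x_\nu}{u_\nu-u_\mu}. \tag{2.5}$$

We now introduce the Dirac operator. Let $\mathrm{Cl}_n$ be the complex Clifford algebra with $e_ie_j+e_je_i=2\delta_{ij}$. We identify a vector $v$ with $\sum v_ie_i$, and write $\Psi^*$ for the image of $\Psi$ under the automorphism $e_i\mapsto-e_i$.

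In cases (E) and (P), $\Psi$ takes values in $\mathrm{Cl}_n$ and $D=\sum e_i\,\partial/\partial y_i$. In case (S), $\Psi$ takes values in $\mathrm{Cl}_{n+1}$, and

$$y\Psi^*e_{n+1}=\Psi,\qquad D=\sum_\mu h_\mu^{-1}E_\mu\partial_\mu-\frac n2\,y. \tag{2.6}$$

This is the Dirac operator of $S^n$ on a sum of copies of the spinor bundle. In any matrix representation, the columns of a solution of $D\Psi=\lambda\Psi$ are ordinary spinor solutions.

Choose elements $S,T$ of the spin groups, with $T$ complex in case (P), such that

$$Se_\mu S^{-1}=E_\mu,\qquad Te_\mu T^{-1}=F_\mu .$$

On the sphere, $Se_{n+1}S^{-1}=y$. In all cases $\Psi$ has the form (1.2) with $\Phi\in\mathrm{Cl}_n$. The frame equations of an orthogonal coordinate system read

$$S^{-1}\partial_\mu S=\frac12\sum_{\nu\ne\mu}\frac{\partial_\nu h_\mu}{h_\nu}e_\mu e_\nu,\qquad
T^{-1}\partial_\mu T=\frac12\sum_{\nu\ne\mu}\frac{\partial_\nu \bar h_\mu}{\bar h_\nu}e_\mu e_\nu .$$

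On the sphere the first expression has the additional term $h_\mu e_\mu e_{n+1}/2$, whose contribution cancels the last term of (2.6). Using (2.5), we obtain

$$S^{-1}(D\Psi)T=\sum_\nu\frac1{h_\nu}\left[e_\nu\partial_\nu\Phi+\frac{\dot x_\nu}{2}\sum_{\mu\ne\nu}\frac{x_\nu e_\nu\Phi-x_\mu e_\mu\Phi e_\mu e_\nu}{u_\nu-u_\mu}\right]. \tag{2.7}$$

Consider the commuting involutions $P_\mu\Phi=e_\mu\Phi^*e_\mu$. They satisfy $e_\mu\Phi e_\mu e_\nu=e_\nu P_\mu P_\nu\Phi$ for $\mu\ne\nu$. Since

$$\frac{x_\nu-x_\mu P_\mu P_\nu}{u_\nu-u_\mu}=\frac1{x_\nu+x_\mu P_\mu P_\nu},$$

the right side of (2.7) is $\sum_\nu D_\nu\Phi$, where

$$D_\nu=\frac1{h_\nu}e_\nu\,(\partial_\nu+\partial_\nu\log w),\qquad w=\prod_{\mu<\nu}(x_\mu+P_\mu P_\nu x_\nu)^{1/2}. \tag{2.8}$$

Principal square roots are understood.

For $\epsilon\in\{\pm1\}^n$, let $e_\epsilon$ be the ordered product of those $e_\mu$ for which $\epsilon_\mu=-1$. Let $\epsilon^\nu$ denote $\epsilon$ with its $\nu$-th sign reversed. Then

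$$P_\mu e_\epsilon=\epsilon_\mu e_\epsilon,\qquad e_\nu e_{\epsilon^\nu}=\Big(\prod_{\mu<\nu}\epsilon_\mu\Big)e_\epsilon .$$

Put $z_\mu=x_\mu P_\mu$, which has the value $\epsilon_\mu x_\mu$ on $e_\epsilon$, and let $w_\epsilon$ be the value of $w$ on $e_\epsilon$. A pair of indices $\mu<\rho$ containing $\nu$ contributes the factor $(x_\mu-\epsilon_\mu\epsilon_\rho x_\rho)^{-1}=\epsilon_\mu(z_\mu-z_\rho)^{-1}$ to the quotient $w_\epsilon/(h_\nu w_{\epsilon^\nu})$. The other pairs cancel. Hence

$$\frac{w_\epsilon}{h_\nu w_{\epsilon^\nu}}=\frac{(-1)^{\nu-1}\epsilon_\nu^{\,n-\nu}\prod_{\mu<\nu}\epsilon_\mu}{\prod_{\mu\ne\nu}(z_\nu-z_\mu)} .$$

Writing $\Phi=\sum_\epsilon w_\epsilon^{-1}\varphi_\epsilon e_\epsilon$, we find that $D_\nu$ acts on $\varphi$ as

$$D_\nu=\prod_{\mu\ne\nu}(z_\nu-z_\mu)^{-1}B_\nu,\qquad (B_\nu\varphi)_\epsilon=(-1)^{\nu-1}\epsilon_\nu^{\,n-\nu}\,\partial_\nu\varphi_{\epsilon^\nu}. \tag{2.9}$$

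The operator $B_\nu$ involves only $s_\nu$ and $\epsilon_\nu$. For any polynomial

$$Q(t)=\lambda t^{n-1}+q_{n-2}t^{n-2}+\dots+q_0,$$

Lagrange's formula gives $\sum_\nu Q(z_\nu)/\prod_{\mu\ne\nu}(z_\nu-z_\mu)=\lambda$. So the $n$ equations $B_\nu\varphi=Q(z_\nu)\varphi$ imply $D\Psi=\lambda\Psi$. We have proved the following.

**Theorem 1.** *In each of the cases (S), (E), (P), let $q_0,\dots,q_{n-2}$ be arbitrary constants, and let $\chi^{(\nu)}_\pm(s_\nu)$ solve*

$$\frac{d\chi_+^{(\nu)}}{ds_\nu}=(-1)^{n-1}Q(-x_\nu)\chi_-^{(\nu)},\qquad
\frac{d\chi_-^{(\nu)}}{ds_\nu}=(-1)^{\nu-1}Q(x_\nu)\chi_+^{(\nu)}. \tag{2.10}$$

*Then $D\Psi=\lambda\Psi$ for*

$$\Psi=S\left(\sum_\epsilon\frac{\chi^{(1)}_{\epsilon_1}(s_1)\cdots\chi^{(n)}_{\epsilon_n}(s_n)}{w_\epsilon}\,e_\epsilon\right)T^{-1}. \tag{2.11}$$

To apply this to (1.1) with $V=0$, take $n=3$, $\lambda=ik$ and $k^2=\mathcal E^2-M^2\neq0$. Let $\Psi_{\rm e}$ and $\Psi_{\rm o}$ be the images of the even and odd parts of $\Psi$ under $e_i\mapsto\sigma_i$. Then both columns of

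$$\psi_1=(\mathcal E+M)\Psi_{\rm e},\qquad\psi_2=k\Psi_{\rm o}$$

solve (1.1). The even and odd parts of $\mathrm{Cl}_3$ each map bijectively onto the $2\times2$ matrices, so $D\Psi=ik\Psi$ is equivalent to (1.1) for a pair of Dirac spinors. The eight products in (2.11) are the eight components of this pair.

## 3 Symmetry operators and completeness

This section identifies the separation constants as eigenvalues and shows that there are enough separated solutions. Put

$$W(t)=\prod_\mu(t-z_\mu),\qquad W_\nu(t)=\prod_{\mu\ne\nu}(t-z_\mu),\qquad \hat Q(t)=\sum_\nu W_\nu(t)D_\nu=\sum_{j=0}^{n-1}t^j\hat q_j .$$

Then $\hat q_{n-1}=D$, and (2.9) gives

$$B_\nu=\sum_jz_\nu^j\,\hat q_j. \tag{3.1}$$

For $\mu\neq\nu$, $B_\mu$ commutes with $B_\nu$ and $z_\nu$, so

$$0=[B_\mu,B_\nu]=\sum_{j,l}z_\mu^jz_\nu^l\,[\hat q_j,\hat q_l].$$

For $\mu=\nu$ the last sum vanishes by antisymmetry. The Vandermonde matrix $(z_\mu^j)$ is invertible, and therefore all the $\hat q_j$ commute.

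By (3.1), the joint eigenvalue problem for the $\hat q_j$ is the system $B_\nu\varphi=Q(z_\nu)\varphi$. Its local solutions form the space $U_1\otimes\dots\otimes U_n$, where $U_\nu$ is the two-dimensional solution space of (2.10).

Equation (3.1) also gives local completeness. It expresses $\partial_\nu$ as a combination of the $\hat q_j$ with matrix coefficients. By iteration, any linear functional of the Taylor coefficients up to a given order at a point $s^0$ can be written, on solutions of $D\varphi=\lambda\varphi$, as a finite sum

$$\sum_J c_J\cdot(\hat q^J\varphi)(s^0).$$

Here $\hat q^J$ runs over monomials in $\hat q_0,\dots,\hat q_{n-2}$. On a separated solution this sum equals $\sum_Jq^Jc_J\cdot\varphi(s^0)$. The $q_j$ are arbitrary, and for each choice of them the values $\varphi(s^0)$ span $\mathbb C^{2^n}$. If the functional vanishes on all separated solutions, every $c_J$ is thus zero, and it vanishes on all solutions. Hence the Taylor polynomials of separated solutions span those of all solutions.

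For global statements we need the $\hat q_j$ in the Cartesian frame. Define

$$\Xi=\sum_\nu\frac{\dot x_\nu}{h_\nu}e_\nu P_\nu,\qquad Z(t)=\sum_\nu\frac{\dot x_\nu}{h_\nu}W_\nu(t)\,e_\nu P_\nu .$$

Left multiplication by $e_\nu$ anticommutes with $z_\nu$ and commutes with the other $z_\mu$. Together with (2.8), this gives

$$\{D,W(t)\}=2t\hat Q(t)-Z(t),\qquad\{\Xi,W(t)\}=2tZ(t).$$

Consequently

$$\hat Q(t)=\frac{\{D,W(t)\}}{2t}+\frac{\{\Xi,W(t)\}}{4t^2},\qquad\text{and in particular}\qquad
-\hat q_{n-2}=\frac12\Big\{D,\sum_\mu z_\mu\Big\}-\frac12\,\Xi. \tag{3.2}$$

In the Cartesian frame $P_\mu$ becomes $\Psi\mapsto E_\mu\Psi^*F_\mu$. Since $N^TF_\mu=x_\mu E_\mu$, we have

$$\sum_\mu z_\mu^{2r}=\operatorname{tr}\Lambda^r,\qquad\sum_\mu z_\mu^{2r+1}\,\Psi=\sum_{a=1}^n(\Lambda^rN^Te_a)\,\Psi^*e_a. \tag{3.3}$$

By Newton's identities, $W(t)$ is polynomial in $y$. Similarly $\Xi\Psi=\Psi^*\xi$, where $\xi=\sum_\nu(\dot x_\nu/h_\nu)F_\nu$ satisfies $N^T\xi=\frac12\operatorname{grad}\operatorname{tr}\Lambda$. This gives

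$$\xi=-\sum_{i=1}^nb_iy_ie_i\ \ \text{(S)},\qquad \xi=e_n\ \ \text{(E)}. \tag{3.4}$$

In cases (S) and (E), to which we now restrict ourselves, the $\hat q_j$ are therefore globally defined first-order operators with polynomial coefficients. They commute everywhere by analyticity. Use the Hermitian product in which the Clifford monomials are orthonormal. Then $W(t)$ is Hermitian for real $t$, while $D$ and $\Xi$ are anti-Hermitian. By (3.2), every $\hat q_j$ is formally anti-Hermitian.

A joint eigenfunction could still be a sum of several products. Reflections remove this possibility. For each $i$ with $a_i>0$, let $r_i$ reverse the sign of $y_i$, and put

$$(I_i\Psi)(y)=e_i\Psi^*(r_iy)e_i .$$

These are commuting unitary involutions. They commute with $D$, $W(t)$ and $\Xi$, because $N(r_iy)=r_iN(y)r_i$ and $\xi(r_iy)=r_i\xi(y)$.

Take the base point $y^0=e_{n+1}$ in case (S), and $y^0=ce_n$ with $0<c<b_{n-1}$ in case (E). At this point $u_i=a_i$ for all $i$ with $a_i>0$, and the coordinates $s_\mu$ are regular. We normalize them so that $s_i=0$ and $S=T=1$ at $y^0$. Then $r_i$ acts as $s_i\mapsto-s_i$, and

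$$S(r_iy)=e_iS(y)e_i,\qquad T(r_iy)=e_iT(y)e_i .$$

It follows that $I_i$ acts only on the factor $U_i$, by

$$(\chi_+,\chi_-)(s_i)\longmapsto(\chi_+,-\chi_-)(-s_i). \tag{3.5}$$

The eigenspace of (3.5) with eigenvalue $\alpha=\pm1$ is the line defined by $\chi_{-\alpha}(0)=0$. A joint eigenfunction of the $\hat q_j$ and of $I_1,\dots,I_{n-1}$ is thus a single product (2.11).

On the sphere, $D$ is elliptic and anti-Hermitian. Its eigenspaces are finite-dimensional, consist of smooth functions and span $L^2$. On each of them the commuting normal operators $\hat q_j$ and $I_i$ can be diagonalized together.

In case (E), fix $k>0$ and consider the superpositions of plane waves

$$\Psi_f(y)=\int_{|\eta|=1}e^{ik\eta\cdot y}f(\eta)\,d\eta,\qquad f\in L^2(S^{n-1},\mathrm{Cl}_n),\quad \eta f(\eta)=f(\eta). \tag{3.6}$$

They satisfy $D\Psi_f=ik\Psi_f$. The Fourier transforms of the $\hat q_j$ are differential operators. They commute with the transform of $-D^2$, which is multiplication by the squared momentum. They therefore restrict to commuting, formally anti-Hermitian operators on each momentum sphere, and these restrictions give their action on $f$. From (3.2)–(3.4),

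$$-\hat q_{n-2}\Psi=\Big[\frac{n-1}2-\sum_{i<j}e_ie_j\Big(y_i\frac{\partial}{\partial y_j}-y_j\frac{\partial}{\partial y_i}\Big)\Big]\Psi^*e_n+\sum_{i<n}\sum_{j\ne i}b_i\,e_je_i\frac{\partial\Psi^*}{\partial y_j}e_i .$$

Under the Fourier transformation the bracket keeps its form, and it is elliptic on the sphere. The last term becomes a multiplication operator. Hence $\hat q_{n-2}$ has finite-dimensional eigenspaces of smooth functions, which span $L^2(S^{n-1},\mathrm{Cl}_n)$. On each of them we diagonalize the $I_i$ and the other $\hat q_j$, including $D=ik\eta$, and keep the eigenfunctions with $\eta f=f$.

**Theorem 2.**

(a) *In all three cases, any solution of $D\Psi=\lambda\Psi$ agrees, to any prescribed order at a regular point, with a finite sum of solutions (2.11) having the same $\lambda$.*

(b) *On $S^n$, the square integrable fields satisfying the constraint in (2.6) have an orthonormal basis of smooth eigenfunctions of $D$ of the form (2.11).*

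(c) *In ellipsoidal coordinates, for every $k>0$, the space of amplitudes $f$ in (3.6) has an orthonormal basis for which each $\Psi_f$ has the form (2.11).*

In the paraboloidal case $T$ is not unitary, and we claim only (a).

## 4 Solution of the angular equations

We now find the basis of Theorem 2(b) explicitly for the operator $K$. Take case (S) with $n=2$ and $(a_1,a_2,a_3)=(1,b^2,0)$, where $0<b<1$. Then

$$y_1^2=\frac{(1-x_1^2)(1-x_2^2)}{1-b^2},\qquad y_2^2=\frac{(x_1^2-b^2)(b^2-x_2^2)}{b^2(1-b^2)},\qquad y_3=\frac{x_1x_2}b .$$

In terms of Jacobi's elliptic functions, $x_1=\operatorname{dn}(s_1,\sqrt{1-b^2})$ and $x_2=b\operatorname{cd}(s_2,b)$. We write formulas for the octant $y_i>0$, where

$$\frac d{ds_\nu}=-\big|(1-x_\nu^2)(b^2-x_\nu^2)\big|^{1/2}\frac d{dx_\nu}.$$

The substitution $e_i\mapsto\sigma_i$ identifies the fields in (2.6) with arbitrary $2\times2$ matrix functions. With $\sigma_r=\boldsymbol\sigma\cdot y$, we have $\Psi^*=\sigma_r\Psi\sigma_3$ and $D=-\sigma_rK$. Since $K$ anticommutes with $\sigma_r$, the equation $D\Psi=ik\Psi$ is equivalent to

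$$K\Omega=k\Omega,\qquad\Omega=(1-i\sigma_r)\Psi=S(1-i\sigma_3)\Phi\,T^{-1}. \tag{4.1}$$

The eigenvalues of $K$ are the nonzero integers. We take $k>0$, since multiplication by $\sigma_r$ reverses the sign. The eigenspinors then have $j=k-\frac12$ and are polynomials in $y$. They form a space of dimension $2k$, so (4.1) has $4k$ independent matrix solutions.

With $Q(t)=i(kt-\kappa)$, the system (2.10) becomes

$$\frac{d\chi_+^{(\nu)}}{ds_\nu}=i(kx_\nu+\kappa)\chi_-^{(\nu)},\qquad\frac{d\chi_-^{(\nu)}}{ds_\nu}=(-1)^{\nu-1}\,i(kx_\nu-\kappa)\chi_+^{(\nu)}. \tag{4.2}$$

Consider one of the $4k$ orthogonal solutions constructed in Sec. 3, and let $\alpha,\beta$ be its eigenvalues under $I_1,I_2$. We restrict it to the great circle $y=(0,\sin\phi,\cos\phi)$, on which

$$x_1=1,\qquad x_2=b\cos\phi,\qquad S=e^{i\phi\sigma_1/2},\qquad T=1 .$$

There the components of $\Phi$ are trigonometric polynomials in $\phi$ with half-odd frequencies. By (3.5), only those with $\epsilon_1=\alpha$ survive, and their parity in $\phi$ is $\beta\epsilon_2$.

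An even component is $\cos(\phi/2)$ times a polynomial in $\cos\phi$, and an odd one is $\sin(\phi/2)$ times such a polynomial. In both cases it is $(b+\beta\epsilon_2x_2)^{1/2}$ times a polynomial in $x_2$. After multiplying by $w_\epsilon=(1+\alpha\epsilon_2x_2)^{1/2}$, we conclude that

$$\chi_+^{(2)}=\sqrt{Y(x_2)}\,p_+(x_2),\qquad\chi_-^{(2)}=i\sqrt{Y(-x_2)}\,p_-(-x_2),\qquad Y(x)=(1+\alpha x)(b+\beta x),$$

with polynomials $p_\pm$.

Because $Y(x)Y(-x)=(1-x^2)(b^2-x^2)$, the system (4.2) reduces to

$$Yp_\pm'+\tfrac12Y'p_\pm=(kx+\kappa)\,p_\mp(-x).$$

For $\delta=\pm1$, the combination $p=p_++\delta p_-$ therefore satisfies

$$Y(x)p'(x)+\tfrac12Y'(x)p(x)=\delta\,(kx+\kappa)\,p(-x). \tag{4.3}$$

If $p\neq0$ has degree $d$, the leading terms give $\alpha\beta(d+1)=\delta(-1)^dk$. Hence

$$d=k-1,\qquad\delta=\alpha\beta(-1)^{k-1}.$$

The combination with the opposite sign must vanish, so $p_-=\delta p_+$.

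The same polynomial determines the other factor. On $b<x<1$ the signs of $Y(x)$ and $Y(-x)$ are $\beta$ and $-\beta$. By (4.3), the functions

$$\chi_+^{(1)}=|Y(x_1)|^{1/2}p(x_1),\qquad\chi_-^{(1)}=i\beta\delta\,|Y(-x_1)|^{1/2}p(-x_1)$$

solve (4.2) for $\nu=1$. They also satisfy $\chi^{(1)}_{-\alpha}=0$ at $x_1=1$, which fixes the solution up to a constant. Thus

$$\Phi=\sum_\epsilon(i\beta\delta)^{\frac{1-\epsilon_1}2}(i\delta)^{\frac{1-\epsilon_2}2}
\left[\frac{|Y(\epsilon_1x_1)|\,Y(\epsilon_2x_2)}{x_1+\epsilon_1\epsilon_2x_2}\right]^{1/2}p(\epsilon_1x_1)\,p(\epsilon_2x_2)\,e_\epsilon, \tag{4.4}$$

where $e_{++}=1$, $e_{-+}=\sigma_1$, $e_{+-}=\sigma_2$ and $e_{--}=i\sigma_3$.

For $p=\sum_{l=0}^{k-1}p_lx^l$, equation (4.3) is the recurrence

$$\alpha\beta b\,(l+1)p_{l+1}+\big[(\alpha+\beta b)(l+\tfrac12)+(-1)^{k+l}\kappa\big]p_l+\big[l-(-1)^{k+l}k\big]p_{l-1}=0, \tag{4.5}$$

for $0\le l\le k-1$, with $p_{-1}=p_k=0$. It determines $p$ from $p_0$ and $\kappa$, and the condition $p_k=0$ is an equation of degree $k$ for $\kappa$. Each of the four pairs $(\alpha,\beta)$ thus yields at most $k$ solutions. Since $4k$ solutions exist, every root must occur, and the roots for each pair must be distinct. They are real because $\hat q_0$ is anti-Hermitian.

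**Theorem 3.** *For every integer $k\ge1$ and all signs $\alpha,\beta$, the recurrence (4.5) has exactly $k$ distinct eigenvalues $\kappa$, all real. The $4k$ functions given by (4.1) and (4.4) extend smoothly to the whole sphere and form an orthogonal basis of the matrix solutions of $K\Omega=k\Omega$.*

The first eigenvalues are

$$\kappa=\frac{\alpha+\beta b}2\quad(k=1),\qquad\kappa=\frac{\alpha+\beta b}2\pm\sqrt{1+b^2-\alpha\beta b}\quad(k=2).$$

The solution of [2] corresponds to $b\to0$. In this limit the coordinates become polar coordinates about the $y_1$ axis, with

$$x_1=\sin\vartheta,\qquad x_2=0,\qquad ds_1=\frac{d\vartheta}{\sin\vartheta},\qquad T=1,\qquad w=(\sin\vartheta)^{1/2}.$$

For $\zeta_{1,2}=\chi_+^{(1)}\pm i\chi_-^{(1)}$, the system (4.2) becomes

$$\sin\vartheta\,\frac{d\zeta_1}{d\vartheta}=\kappa\zeta_1-k\sin\vartheta\,\zeta_2,\qquad
\sin\vartheta\,\frac{d\zeta_2}{d\vartheta}=-\kappa\zeta_2+k\sin\vartheta\,\zeta_1 .$$

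These are equations (3.1)–(3.2) of [2], solved there by Jacobi polynomials, with $\kappa$ as the magnetic quantum number. Accordingly, (4.5) becomes triangular and gives $|\kappa|=l+\frac12$. First-order equations with a reflection for certain Jacobi polynomials were found by Vinet and Zhedanov [13]; equation (4.3) is an elliptic analogue.

## 5 Transformation of the spinor

It remains to express the new eigenfunctions through the standard spherical spinors $\Omega_{km}$. These satisfy $K\Omega_{km}=k\Omega_{km}$ and $J_3\Omega_{km}=m\Omega_{km}$, with $\mathbf J=\mathbf L+\boldsymbol\sigma/2$ and the Condon–Shortley phases.

The matrix $S$ in (4.1) rotates the Cartesian axes into $(E_1,E_2,y)$. From $F_1=NE_1/x_1$, the other matrix is

$$T=e^{-i\tau\sigma_3/2},\qquad\tan\tau=-\left[\frac{(1-x_1^2)(b^2-x_2^2)}{(x_1^2-b^2)(1-x_2^2)}\right]^{1/2}.$$

We first compute $\hat q_0$. Put $\Sigma_a=\frac12[\sigma_a,\sigma_r]$, and recall that $b_1=1$ and $b_2=b$. Equations (3.3) and (3.4) give

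$$(z_1+z_2)\Psi=\sum_{a=1}^2b_a\Sigma_a\Psi\sigma_3\sigma_a,\qquad\Xi\Psi=-\sum_{a=1}^2b_ay_a\sigma_r\Psi\sigma_3\sigma_a .$$

From $\{K,\sigma_a\}=2J_a+\sigma_a$ and $\{K,\sigma_r\}=0$ we obtain

$$\{D,\Sigma_a\}=-\sigma_r[K,\Sigma_a]=-2J_a-y_a\sigma_r .$$

The terms in $y_a\sigma_r$ cancel in (3.2), leaving $\hat q_0\Psi=\sum_ab_aJ_a\Psi\sigma_3\sigma_a$. Since $\mathbf J$ commutes with $\sigma_r$, the equation $\hat q_0\Psi=-i\kappa\Psi$ becomes

$$bJ_2\,\Omega\,\sigma_1-J_1\,\Omega\,\sigma_2=\kappa\,\Omega. \tag{5.1}$$

For the two columns $\psi,\tilde\psi$ of $\Omega$, this reads

$$C\psi=\kappa\tilde\psi,\qquad C^\dagger\tilde\psi=\kappa\psi,\qquad C=bJ_2+iJ_1=\tfrac i2\big[(1-b)J_++(1+b)J_-\big].$$

In the basis $\Omega_{km}$, the operator $C$ is a tridiagonal matrix of even size, with zero diagonal and nonzero neighbouring entries. It is therefore invertible. So $\kappa\ne0$, the first column determines the second, and

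$$C^\dagger C\,\psi=(J_1^2+b^2J_2^2+bJ_3)\,\psi=\kappa^2\psi. \tag{5.2}$$

Scalar Lamé harmonics diagonalize the asymmetric top [14]. For spinors, the top acquires the linear term $bJ_3$. The factorized operator in (5.2) is known as the supersymmetric Lipkin–Meshkov–Glick Hamiltonian [15].

The product $I_1I_2$ sends $\Omega(y)$ to $\sigma_3\Omega(-y_1,-y_2,y_3)\sigma_3$, and so acts on the first column as $e^{i\pi(J_3-1/2)}$. Hence

$$\psi=\sum_{(-1)^{m-1/2}=\alpha\beta}c_m\,\Omega_{km}. \tag{5.3}$$

Equation (5.2) becomes

$$\Big[\frac{1+b^2}2\big(j(j+1)-m^2\big)+bm\Big]c_m+\frac{1-b^2}4\big(\rho_{m-1}c_{m-2}+\rho_{m+1}c_{m+2}\big)=\kappa^2c_m, \tag{5.4}$$

where $\rho_m=[(j^2-m^2)((j+1)^2-m^2)]^{1/2}$ and $c_m=0$ for $|m|>j$. For each value of $\alpha\beta$ this is a real symmetric tridiagonal problem of size $k$ with nonzero off-diagonal entries. Its spectrum is simple, so $\kappa$ and $\alpha\beta$ determine $\Omega$ up to a factor.

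Equation (4.3) is invariant under

$$(\alpha,\beta,\kappa,p(x))\longmapsto(-\alpha,-\beta,-\kappa,p(-x)).$$

If both $\kappa$ and $-\kappa$ occurred for the same pair $(\alpha,\beta)$, we would get two orthogonal solutions with the same $\kappa$ and $\alpha\beta$, which is impossible. The $k$ roots belonging to one pair therefore have distinct squares, and these exhaust the spectrum of (5.4).

**Theorem 4.** *For the $2k$ separated solutions with $\alpha=1$, the first columns of $S(1-i\sigma_3)\Phi T^{-1}$ form an orthogonal basis of the eigenspinors of $K$ with eigenvalue $k$. Each equals, up to a constant, the combination (5.3) of spherical spinors whose coefficients solve (5.4).*

Finally, let $V(r)$ be any central potential, and put $\psi_1=g_1(r)\Omega/r$ and $\psi_2=ig_2(r)\sigma_r\Omega/r$. Then (1.1) reduces to the usual radial system

$$g_1'-\frac kr\,g_1=-(\mathcal E-V+M)g_2,\qquad g_2'+\frac kr\,g_2=(\mathcal E-V-M)g_1 .$$

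The states with negative eigenvalue of $K$ follow on replacing $\Omega$ by $\sigma_r\Omega$ and $k$ by $-k$. Every central problem, including the relativistic hydrogen atom, thus separates in conical coordinates for each $0<b<1$, and Theorem 4 supplies a complete set of angular states.
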